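\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Zero forcing in connected subcubic graphs]
{A sharp bound on zero forcing and maximum nullity\\ in connected subcubic and cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write \(Z(G)\) for the zero forcing number and \(M(G)\) for the maximum nullity of a graph \(G\). Gir\~ao, M\'esz\'aros, and Smith asked for the limsup of \(Z(G)/|V(G)|\) over large connected subcubic graphs, and placed it between \(4/9\) and \(1/2\). We show that it equals \(13/28\). More precisely, every connected subcubic graph of order \(n\) other than \(K_4\) and \(K_{3,3}\) satisfies
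\[
 M(G)\leq Z(G)\leq\frac{13n+22}{28},
\]
and an explicit branching family of connected cubic graphs \(G_j\) satisfies
\[
 |V(G_j)|=28j+22,\qquad M(G_j)=Z(G_j)=13j+11.
\]
The family is assembled from one rooted seed and one profile-preserving connector. The same two graphs determine the vertex weights used to prove the upper bound.
\end{abstract}

\maketitle

\section{Introduction}

We consider only finite simple graphs. A graph is \emph{subcubic} if no degree exceeds \(3\), and \emph{cubic} if all degrees equal \(3\). A \emph{leaf} is a vertex of degree \(1\), and its neighbor is a \emph{support vertex}.

Color a set \(S\subseteq V(G)\) blue and the remaining vertices white. A blue vertex \(u\) with exactly one white neighbor \(v\) may \emph{force} \(v\) to turn blue; we write \(u\to v\). The final blue set does not depend on the order of the forces and is called the \emph{closure} of \(S\). If it is \(V(G)\), then \(S\) is a \emph{zero forcing set}. The least size of such a set is the \emph{zero forcing number} \(Z(G)\).

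Let \(\mathcal S(G)\) consist of the real symmetric matrices indexed by \(V(G)\) whose off-diagonal entries are nonzero exactly on the edges of \(G\). The largest nullity in \(\mathcal S(G)\) is the \emph{maximum nullity} \(M(G)\). Since the diagonal is unrestricted, this is also the largest multiplicity of an eigenvalue of a matrix in \(\mathcal S(G)\). The basic inequality
\begin{equation}\label{eq:MZ}
 M(G)\leq Z(G)
\end{equation}
of \cite{AIM} holds because a kernel vector that vanishes on the blue vertices also vanishes on any vertex they force.

How large \(Z(G)\) can be under a degree constraint has been studied in several papers. Amos, Caro, Davila, and Pepper \cite{ACDP} proved that a connected graph of order \(n\) and maximum degree \(\Delta\geq2\) satisfies
\[
 Z(G)\leq\frac{(\Delta-2)n+2}{\Delta-1},
\]
and Caro and Pepper \cite{CP} approached this bound through a greedy algorithm. For \(\Delta=3\) it reads \(Z(G)\leq n/2+1\). Gentner and Rautenbach \cite{GR} removed the additive term outside a short list of exceptions, and obtained \(Z(G)\leq n/2-\Omega(n/\log n)\) for connected subcubic graphs of girth at least \(5\). They conjectured that \(Z(G)\leq n/3+2\) for all connected graphs of maximum degree \(3\).

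Gir\~ao, M\'esz\'aros, and Smith \cite{GMS} refuted this conjecture. They placed a subdivided \(K_4\) at every leaf of a binary tree, which gives \(Z(G)\geq4n/9\), and raised the following question.

\begin{problem}[Gir\~ao--M\'esz\'aros--Smith \cite{GMS}]\label{prob}
Determine the limsup \(z_{\mathrm{sub}}\) of \(Z(G)/|V(G)|\) over connected subcubic graphs as \(|V(G)|\to\infty\).
\end{problem}

The results above give \(4/9\leq z_{\mathrm{sub}}\leq1/2\), and we know of no earlier improvement of either constant. Let \(z_{\mathrm{cub}}\) be the corresponding limsup over connected cubic graphs. We prove that
\[
 z_{\mathrm{sub}}=z_{\mathrm{cub}}=\frac{13}{28},
\]
and we also find the best additive term.

\begin{theorem}\label{thm:main}
If \(G\) is a connected subcubic graph of order \(n\) and \(G\notin\{K_4,K_{3,3}\}\), then
\[
 M(G)\leq Z(G)\leq\frac{13n+22}{28}.
\]
For every positive \(n\equiv22\pmod{28}\), some connected cubic graph of order \(n\) attains equality in both inequalities.
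\end{theorem}

The two exceptions are necessary, as \(Z(K_4)=3\) and \(Z(K_{3,3})=4\).

Our construction uses the scheme that Huh and Kim \cite{HK} introduced for domination--packing ratios. They summarize a rooted graph by a short profile, join copies through a small cyclic connector that reproduces the shape of the profile, and remove the root by a closing lemma. The connector contributes at every branching, so it changes the limiting ratio. Here the profile records dimensions of kernels, and the connector is built on \(K_{2,3}\). For the upper bound we run the construction backwards to find the correct weights for vertices of small degree. We then refine the greedy method of \cite{CP,GR} with a potential function.

Section~\ref{sec:profiles} sets up the profiles and treats the seed, the connector, and the closing lemma. Section~\ref{sec:family} assembles the graphs \(G_j\). Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:remarks} closes with two questions.

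\section{Boundary states, rooted profiles, and composition}\label{sec:profiles}

This section contains the three local computations behind the extremal family.

\subsection{Rooted kernel profiles}

A \emph{rooted graph} \((H,r)\) is a graph with one distinguished vertex. A vector \(x\in\mathbb R^{V(H)}\) is in one of two boundary states, according as \(x_r=0\) or \(x_r\neq0\). For \(A\in\mathcal S(H)\) and a subspace \(U\subseteq\ker A\), the \emph{rooted profile} of \(U\) is
\[
 \bigl(\dim\{x\in U:x_r=0\},\ \dim U\bigr).
\]
We say that \((H,r)\) \emph{admits} a profile if some choice of \(A\) and \(U\) realizes it. Only profiles of the form \((k,k+1)\) will occur. Such a profile says that \(\dim U=k+1\) and that \(U\) contains a vector that is nonzero at the root.

\subsection{The seed graph \(L\)}

Take \(K_{3,3}\) with parts \(\{a_1,a_2,a_3\}\) and \(\{b_1,b_2,b_3\}\). Let \((L,r)\) be obtained by subdividing \(a_1b_1\) with the root \(r\). The next proof uses the standard rank-one correction for a subdivided edge; see \cite{BBCGO}.

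\begin{lemma}\label{lem:seed}
The seed \((L,r)\) admits the profile \((3,4)\).
\end{lemma}

\begin{proof}
Let \(A_0\) be the adjacency matrix of \(K_{3,3}\), extended by a zero row and column for \(r\). Let \(u\) be the indicator vector of \(\{r,a_1,b_1\}\). Then \(A=A_0-uu^{\mathsf T}\) belongs to \(\mathcal S(L)\). Its kernel contains the space \(U\) defined by
\[
 x_{a_1}+x_{a_2}+x_{a_3}=0,\qquad
 x_{b_1}+x_{b_2}+x_{b_3}=0,\qquad
 x_r=-x_{a_1}-x_{b_1}.
\]
This space has dimension \(4\), and \(x_r\) does not vanish identically on it.
\end{proof}

\subsection{The connector \(K\)}

\begin{definition}
The \emph{connector} \(K\) consists of a \(K_{2,3}\) with parts \(\{a,b\}\) and \(\{r,c,d\}\), two further vertices \(p,q\), and the edges \(cp,dq\). Given disjoint rooted graphs \((H_i,r_i)\) for \(1\leq i\leq4\), let \(K(H_1,H_2,H_3,H_4)\) be their disjoint union with \(K\), together with the edges
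\[
 pr_1,\qquad pr_2,\qquad qr_3,\qquad qr_4.
\]
Its root is \(r\).
\end{definition}

\begin{lemma}\label{lem:connector}
If \((H_i,r_i)\) admits \((k_i,k_i+1)\) for each \(i\), then \(K(H_1,H_2,H_3,H_4)\) admits \((k,k+1)\), where \(k=k_1+k_2+k_3+k_4+4\).
\end{lemma}

\begin{proof}
Let \(A_i\) and \(U_i\) realize the profile of \(H_i\). Form a matrix \(A\) with the blocks \(A_i\), the entry \(1\) on every other edge, and zeros elsewhere. Let \(U\) consist of the vectors whose restriction to each \(H_i\) lies in \(U_i\) and which satisfy
\begin{gather*}
 x_p=x_q=0,\qquad x_a+x_b=0,\\
 x_c=-x_{r_1}-x_{r_2},\qquad x_d=-x_{r_3}-x_{r_4},\qquad x_r=-x_c-x_d.
\end{gather*}
The rows of \(A\) indexed by the \(H_i\) vanish on \(U\) because \(x_p=x_q=0\). The rows \(r,c,d\) vanish because, in addition, \(x_a+x_b=0\). The last three equations are the rows \(p\), \(q\), and \(a,b\). Thus \(U\subseteq\ker A\).

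A vector of \(U\) is determined by its four restrictions and by \(x_a\), and these may be chosen freely. Hence \(\dim U=\sum_i(k_i+1)+1=k+1\). Finally, \(x_r=\sum_i x_{r_i}\) is not identically zero on \(U\).
\end{proof}

\subsection{The closing lemma}

For three disjoint rooted graphs, let \([H_1,H_2,H_3]\) be the unrooted graph obtained by joining a new vertex \(o\) to the three roots.

\begin{lemma}\label{lem:closing}
If \((H_i,r_i)\) admits \((k_i,k_i+1)\) for \(i=1,2,3\), then
\[
 M([H_1,H_2,H_3])\geq k_1+k_2+k_3+2.
\]
\end{lemma}

\begin{proof}
Extend the three matrices by the entry \(1\) on the edges at \(o\) and by zeros elsewhere. The kernel contains every vector with \(x_o=0\) whose restrictions lie in the spaces \(U_i\) and which satisfies \(x_{r_1}+x_{r_2}+x_{r_3}=0\). These vectors form a space of dimension \(\sum_i(k_i+1)-1\).
\end{proof}

\section{The branching cubic family \(G_j\)}\label{sec:family}

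We now apply the three lemmas repeatedly.

\begin{definition}
For \(j\geq0\), put
\[
 L_0=L,\qquad L_{j+1}=K(L_j,L,L,L),\qquad G_j=[L_j,L,L].
\]
\end{definition}

The shape of the branching is immaterial: any assembly with \(j\) connectors has the same parameters.

\begin{theorem}\label{thm:family}
For every \(j\geq0\), the graph \(G_j\) is connected and cubic, and
\[
 |V(G_j)|=28j+22,\qquad M(G_j)\geq13j+11.
\]
\end{theorem}

\begin{proof}
The seed is connected, its root has degree \(2\), and its other vertices have degree \(3\). Composition through \(K\) preserves these properties, and closing raises the three remaining roots to degree \(3\).

The seed and the connector each have seven vertices, so \(|V(L_j)|=28j+7\). By Lemmas~\ref{lem:seed} and~\ref{lem:connector}, the graph \(L_j\) admits \((k_j,k_j+1)\), where
\[
 k_0=3,\qquad k_{j+1}=k_j+3\cdot3+4.
\]
Thus \(k_j=13j+3\). Closing adds \(15\) vertices, and Lemma~\ref{lem:closing} gives \(M(G_j)\geq k_j+8\).
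\end{proof}

Both ingredients matter. If the \(K_{2,3}\) in the connector is contracted to one vertex, the assemblies become binary trees with seeds at the leaves, and the same computation gives the ratio \(11/24\). Using the subdivided \(K_4\) as the seed as well gives the ratio \(4/9\) of \cite{GMS}.

\section{The upper bound}\label{sec:upper}

We prove a stronger, weighted statement. Assign to each vertex \(v\) the weight
\[
 \omega(v)=6,\ 7,\ 12,\ 13\qquad\text{when}\qquad\deg v=0,\ 1,\ 2,\ 3,
\]
respectively, and let \(\omega(X)\) be the total weight of a set or graph \(X\).

The weights come from the construction. Charge \(28\) for each initial blue vertex and credit \(13\) for each vertex of degree \(3\). A copy of \(L\) behaves like a leaf that needs three extra blue vertices, so a leaf should weigh \(7\cdot13-3\cdot28=7\). A vertex carrying two leaves can be deleted with them at the price of one blue vertex. This costs \(28-13-2\cdot7=1\), so losing an edge should lower a weight from \(13\) to \(12\).

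\begin{theorem}\label{thm:weighted}
Every connected subcubic graph \(G\notin\{K_4,K_{3,3}\}\) satisfies
\[
 28Z(G)\leq\omega(G)+22.
\]
\end{theorem}

For the rest of this section, let \(G\) be a counterexample of least order. The inequality holds for \(K_1\) and \(K_2\), so \(G\) has at least three vertices.

\subsection{Removing end pieces}

Table~\ref{tab:ends} lists four rooted graphs. In the second and third rows, \(K_{2,3}\) has parts \(\{a,b\}\) and \(\{r,c,d\}\). An \emph{end piece} of \(G\) is an induced copy of one of these graphs that is joined to the rest of \(G\) by exactly one edge, incident with \(r\).

\begin{table}[ht]
\centering
\caption{End pieces. The listed forces are valid once \(X\cup\{r\}\) is blue.}\label{tab:ends}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|}
\hline
Piece & Weight in \(G\) & \(X\) & Forces\\
\hline\hline
triangle \(rab\) & \(37\) & \(\{a\}\) & \(a\to b\)\\ \hline
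\(K_{2,3}\) & \(63\) & \(\{a,c\}\) & \(a\to d,\ c\to b\)\\ \hline
\(K_{2,3}+cd\) & \(65\) & \(\{a,c\}\) & \(a\to d,\ c\to b\)\\ \hline
\(L\) & \(91\) & \(\{a_1,a_2,b_2\}\) & \(b_2\to a_3,\ a_1\to b_3,\ a_2\to b_1\)\\ \hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem:reduced}
Every support vertex of \(G\) has degree \(3\) and is adjacent to exactly one leaf. Moreover, \(G\) has no end piece.
\end{lemma}

\begin{proof}
In each case we find a smaller connected graph \(G'\) and an integer \(t\) with
\[
 Z(G)\leq Z(G')+t,\qquad \omega(G)\geq\omega(G')+28t.
\]
The graph \(G'\) will have a vertex of degree less than \(3\), so it is neither \(K_4\) nor \(K_{3,3}\). This contradicts minimality. Let \(S'\) denote a minimum zero forcing set of \(G'\).

Suppose that a leaf \(\ell\) has a neighbor \(u\) of degree \(2\). Take \(G'=G-\ell\) and \(t=0\). If \(u\in S'\), replace \(u\) by \(\ell\). If not, then \(u\) performs no force in \(G'\), and it can force \(\ell\) at the end. The weight drops by \(12\).

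Suppose that a vertex \(p\) of degree \(3\) is adjacent to two leaves \(\ell_1,\ell_2\). Take \(G'=G-\{p,\ell_1,\ell_2\}\) and \(t=1\). Starting from \(S'\cup\{\ell_1\}\), perform \(\ell_1\to p\), then the forces of \(G'\), and then \(p\to\ell_2\). The deleted vertices weigh \(27\), and the third neighbor of \(p\) loses at least \(1\).

Finally, suppose that \(G\) has an end piece. Delete all its vertices except \(r\), and take \(t=|X|\). Starting from \(S'\cup X\), follow the forces of \(G'\), and color the piece as in Table~\ref{tab:ends} as soon as \(r\) is blue. Since \(r\) is a leaf of \(G'\), the weight drops by \(30\), \(56\), \(58\), or \(84\), which is at least \(28|X|\).
\end{proof}

\subsection{Positions, traps, and the potential}

A \emph{position} is a pair \((S,B)\) in which \(B\) is the closure of \(S\neq\varnothing\) and every vertex of \(B\) has a neighbor in \(B\). The vertices of \(B\) are blue. A \emph{boundary vertex} is a blue vertex with a white neighbor. Since no force is available, a boundary vertex has exactly two white neighbors and one blue neighbor.

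\begin{definition}
Relative to any set of blue vertices, a \emph{trap} is a set \(T\) of white vertices such that all neighbors of \(T\) outside \(T\), called its \emph{ports}, are blue, and \(T\) has one of the following types.
\begin{enumerate}
\item \(T\) is a single leaf.
\item \(T\) consists of two vertices, neither a leaf, with the same neighbors outside \(T\).
\item \(T\) is a \(4\)-cycle \(acbd\) in which \(a,b\) share a port and \(c,d\) share a port.
\end{enumerate}
\end{definition}

In a position, every port is a boundary vertex, and a port of a trap of type~2 or~3 has both white neighbors in that trap. By Lemma~\ref{lem:reduced}, no vertex is adjacent to two leaves, so a boundary vertex is a port of at most one trap. Moreover,
\begin{equation}\label{eq:two}
 \text{in a position, each trap of type 2 or 3 has at least two ports,}
\end{equation}
since a single port would be the root of a triangular end piece.

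Let \(e(B)\) be the number of blue--white edges and \(\tau(B)\) the number of traps. Define
\[
 \Phi(S,B)=\omega(B)+e(B)-28|S|-8\tau(B).
\]
When \(B=V(G)\), this equals \(\omega(G)-28|S|\). It therefore suffices to reach such a position with \(\Phi\geq-22\).

A \emph{step} adds some vertices to \(S\) and colors the enlarged closure, one vertex at a time. The vertices colored in the step are \emph{new}. The \emph{value} of a new vertex \(x\) is
\[
 \omega(x)+\#\{\text{white neighbors of }x\}-\#\{\text{blue neighbors of }x\},
\]
evaluated when \(x\) is colored. This is the resulting change in \(\omega(B)+e(B)\). Values are even, and the weights give the following bounds.
\begin{itemize}
\item A leaf has value \(8\) if its neighbor is white, and \(6\) otherwise.
\item Any other vertex has value at least \(10\), and at least \(12\) if it has a white neighbor when it is colored.
\item A new vertex that ends the step as a boundary vertex has value at least \(14\).
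\end{itemize}

Every trap created by a step has a new port. We \emph{charge} the trap to one such port, and define the \emph{net value} of a new vertex to be its value, reduced by \(8\) if it is charged. Only boundary vertices are charged, and each at most once. Hence \emph{every new vertex has net value at least \(6\)}, and the change in \(\Phi\) is
\begin{equation}\label{eq:change}
 \sum(\text{net values})-28\,\#\{\text{vertices added to }S\}+8\,\#\{\text{traps destroyed}\}.
\end{equation}

We also record a parity fact. If \(G\) is cubic, then \(3|B|\equiv e(B)\equiv0\pmod2\) in every position, so
\begin{equation}\label{eq:parity}
 \text{in a cubic graph, a step colors an even number of vertices.}
\end{equation}

\subsection{The extension lemma}

Call a step \emph{quiet} if it creates no trap and its new vertices are exactly two boundary vertices.

\begin{lemma}\label{lem:step}
From every position with \(B\neq V(G)\), there is a step to a position with a larger blue set that does not decrease \(\Phi\). If \(G\) is cubic and the position has no trap, the step can be chosen either to be quiet or to increase \(\Phi\) by at least \(4\).
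\end{lemma}

\begin{proof}
We use the first of the following cases that applies. In each case, every new vertex ends with a blue neighbor, so the result is a position.

\smallskip
\emph{Case 1: there is a trap of type 2 or 3.}
For a trap \(\{a,b\}\), add \(a\) to \(S\); a port then forces \(b\). The change is at least \(10+10-28+8=0\). For a trap \(acbd\), add \(a\), let its port force \(b\), add \(c\), and perform \(a\to d\). The change is \(14+14+10+10-56+8=0\). Neither step creates a boundary vertex, so nothing is charged.

\smallskip
\emph{Case 2: a white support vertex \(y\) has a blue neighbor \(x\).}
Let \(\ell\) be the leaf at \(y\), which is white, and let \(y'\) be the third neighbor of \(y\). Add \(\ell\) and perform \(\ell\to y\). Their net values are \(8\) and at least \(10\). Next, \(x\) forces its other white neighbor \(x'\).

If at least two vertices are colored after \(y\), the change is at least \(8+10+6+6-28>0\). Suppose that \(x'\) is the only one. If \(y'\) was white, then \(y\) can force it, so \(y'=x'\). If \(y'\) was blue, then it can force its white neighbor other than \(y\), which must be \(x'\). Either way, \(x'\) has two blue neighbors when it is colored. It is therefore neither a leaf nor a boundary vertex, and the change is at least \(8+10+10-28=0\).

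\smallskip
\emph{Case 3: for some white vertex \(z\), the set \(B\cup\{z\}\) has a trap of type 2 or 3 whose ports include \(z\) and a vertex \(v\in B\).}
For a trap \(\{a,b\}\), add \(a\) and perform \(v\to b\) and \(a\to z\). These three vertices have values at least \(12,12,10\).

For a trap \(acbd\), we may assume that \(v\) is adjacent to \(a,b\) and \(z\) to \(c,d\). Add \(a\), perform \(v\to b\), add \(c\), and perform \(a\to d\) and \(c\to z\). These five vertices have values at least \(14,14,12,12,10\).

None of the listed vertices ends as a boundary vertex. In both situations \(\Phi\) increases by at least \(6\).

\smallskip
\emph{Case 4: none of the above applies.}
Since \(G\) is connected, there is a boundary vertex \(v\). Let \(a,b\) be its white neighbors. Add \(a\) and perform \(v\to b\). Call any other new vertex a \emph{further} vertex.

We use two observations. First, a new leaf adjacent to \(B\) was a trap, and this trap is destroyed. We add the resulting \(8\) to the value of that leaf, making it \(14\). With this convention, \(a\) and \(b\) both have value at least \(10\). Second, by \eqref{eq:two} and the failure of Cases~2 and~3,
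\begin{equation}\label{eq:single}
 \text{no created trap has a vertex adjacent to \(B\) as its only new port.}
\end{equation}

Suppose first that there is no further vertex. We claim that each of \(a,b\) is a leaf or a boundary vertex. If, say, \(a\) is neither, then it has no white neighbor left, and it has a neighbor in \((B\setminus\{v\})\cup\{b\}\). A vertex of \(B\) adjacent to just one of \(a,b\) could now force. Hence \(a\) and \(b\) have the same neighbors in \(B\). It follows that \(b\) has two blue neighbors, and therefore no white one. But then \(\{a,b\}\) was a trap of type~2, contrary to the failure of Case~1. This proves the claim, so both values are \(14\).

By \eqref{eq:single}, a created trap would have both \(a\) and \(b\) as ports. If it had no other port, it would form an end piece with \(v,a,b\), rooted at \(v\). This piece is \(K_{2,3}\) or \(K_{2,3}+cd\) for type~2, and \(L\) for type~3. If it had a third port, it would be a pair \(\{c,d\}\), and \(acbd\) would have been a trap of type~3 before the step. Both are impossible. So no trap is created, and the change is \(14+14-28=0\). If \(G\) is cubic, this step is quiet.

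Now suppose that there is a further vertex. Then \(a\) and \(b\) do not both end as boundary vertices, since otherwise no force would have been available after \(v\to b\). By \eqref{eq:single}, every created trap can therefore be charged to a further vertex. If there are at least two further vertices, the change is at least
\[
 10+10+6+6-28=4.
\]
By \eqref{eq:parity}, this is the only possibility when \(G\) is cubic.

It remains to treat a single further vertex \(z\). If the values of \(a\) and \(b\) sum to at least \(22\), we are done. Otherwise both equal \(10\), so neither vertex had a white neighbor when it was colored. Then \(z\) was forced by a vertex of \(B\), and \(z\) is the only possible new port. By \eqref{eq:single}, it is not charged. Its value is at least \(10\), using our convention if it is a leaf. The change is at least \(30-28>0\).

\smallskip
For the last assertion of the lemma, note that Cases~1 and~2 do not occur in a cubic graph at a position without traps.
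\end{proof}

\subsection{The starting position and the completed bound}

Formula \eqref{eq:change} also applies to a first step from the empty set, where \(\Phi=0\).

\begin{lemma}\label{lem:start}
Either there is a position with \(\Phi\geq-22\), or \(G\) is cubic and has a position with \(\Phi=-26\), no trap, and \(B\neq V(G)\).
\end{lemma}

\begin{proof}
If \(G\) has a leaf, let \(S\) consist of that leaf. It forces its neighbor, and \(\Phi\geq8+6-28=-14\). We may thus assume that there are no leaves. By \eqref{eq:two}, every trap then has at least two ports.

Suppose that \(v\) has degree \(2\), with neighbors \(a,b\). Take \(S=\{v,a\}\) and color \(v,a,b\) in this order; the value of \(v\) is \(14\). If any further vertex is colored, then \(a,b\) are not both boundary vertices. Every trap can then be charged to a further vertex, and
\[
 \Phi\geq14+10+10+6-56=-16.
\]
Otherwise, either \(G\) is a triangle and \(\Phi=-20\), or \(a,b\) are both boundary vertices. In the latter case there is at most one trap, and \(\Phi\geq3\cdot14-8-56=-22\).

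Finally, let \(G\) be cubic, and let \(v\) have neighbors \(a,b,c\). Take \(S=\{v,a,b\}\) and color \(v,a,b,c\) in this order. The value of \(v\) is \(16\), and the other three values sum to \(42-2m\), where \(m\) is the number of edges among \(a,b,c\).

If \(m\geq1\), then a further vertex is forced, because \(G\neq K_4\). By \eqref{eq:parity}, there are at least two further vertices. At most one of \(a,b,c\) is a boundary vertex, so every trap can be charged to a further vertex. Hence \(\Phi\geq16+36+12-84=-20\).

If \(m=0\), no further vertex is colored. A trap with three ports would give \(G=K_{3,3}\), and a trap with two ports would give an end piece rooted at \(v\). So there is no trap, and \(\Phi=16+42-84=-26\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Start from the position of Lemma~\ref{lem:start}, and apply Lemma~\ref{lem:step} until every vertex is blue. If the initial potential is at least \(-22\), so is the final one.

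Otherwise \(G\) is cubic, and we start at \(-26\) with no trap. A quiet step keeps the position free of traps and leaves some white vertices. Hence some step is not quiet, and the first such step increases \(\Phi\) by at least \(4\).

In both cases we obtain a zero forcing set \(S\) with \(\omega(G)-28|S|\geq-22\), contrary to the choice of \(G\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since \(\omega(G)\leq13n\), the inequalities follow from \eqref{eq:MZ} and Theorem~\ref{thm:weighted}. Together with Theorem~\ref{thm:family}, they give
\[
 13j+11\leq M(G_j)\leq Z(G_j)\leq\frac{13(28j+22)+22}{28}=13j+11.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} answers Problem~\ref{prob}: we have \(z_{\mathrm{sub}}=z_{\mathrm{cub}}=13/28\), and the same constant governs maximum nullity. In spectral terms, if \(G\notin\{K_4,K_{3,3}\}\) is connected and subcubic of order \(n\), then no eigenvalue of a matrix in \(\mathcal S(G)\) has multiplicity greater than \((13n+22)/28\). This applies in particular to the adjacency and Laplacian matrices. Over all of \(\mathcal S(G)\), the bound is attained for infinitely many \(n\).

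The graphs \(G_j\) have linearly many bridges, and our list of traps is specific to degree \(3\). This leaves two questions.

\begin{problem}
Determine the limsup of \(Z(G)/|V(G)|\), as \(|V(G)|\to\infty\), over
\begin{enumerate}
\item connected bridgeless cubic graphs;
\item connected graphs of maximum degree \(\Delta\), for each fixed \(\Delta\geq4\).
\end{enumerate}
\end{problem}

\end{document}
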